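\documentclass[12pt]{iopart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{A real one-step Newman--Janis algorithm in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Cartesian Kerr--Schild version of the Newman--Janis trick, due to Rajan and Visser, turns Schwarzschild into Kerr by two apparently unrelated substitutions. We show that these are a single real operation: translate each null ray by $A\ell$, where $\ell$ is its tangent and $A$ is a constant antisymmetric matrix, and carry the Kerr--Schild prefactor along as a density. The operation is defined in every dimension and requires no symmetry of the seed. We prove that it preserves the vacuum Einstein equations whenever the seed is a classical double copy. Conversely, if the seed has non-zero optical matrix and the operation succeeds through second order in $A$, then the seed is a double copy and the operation succeeds exactly. The same rule generates the Myers--Perry metrics with all their independent rotation parameters and, when applied in the embedding space, the general Kerr--(anti-)de~Sitter metrics.

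\medskip
\noindent{\it Keywords\/}:
Newman--Janis algorithm; Kerr--Schild metrics; double copy; Myers--Perry spacetime; Kerr--de~Sitter spacetime.
\end{abstract}

\pacs{04.20.Jb; 04.50.Gh; 04.70.Bw}

\maketitle

\section{Introduction}

Newman and Janis obtained the Kerr metric from the Schwarzschild metric in 1965 by a sequence of complex substitutions~\cite{NJ}, and the same recipe then gave the Kerr--Newman metric~\cite{KN}. Rajan and Visser~\cite{RV} shortened the recipe to two steps, one acting on the Kerr--Schild null vector and the other on the scalar prefactor. They stressed that the steps were motivated rather than derived, and that no common origin for them was apparent.

In four dimensions there are several explanations of the trick~\cite{Talbot, Schiffer, GG, DS, AHO}. The most complete is Kim's~\cite{Kim}, which derives Kerr as a nonlinear superposition of self-dual and anti-self-dual Taub--NUT metrics, and so is tied to four dimensions. In higher dimensions, variants of the trick reach the Myers--Perry metrics with one rotation parameter~\cite{Xu}, in five dimensions~\cite{EH, MMS}, and with equal rotation parameters in odd dimensions~\cite{TM}. A plain complex shift is insufficient in higher even dimensions, even for equal rotations~\cite{MRS}. (See~\cite{DG} for a construction that bypasses the trick, and~\cite{PO} for a recent off-shell treatment.) Erbin's review~\cite{Erbin} poses three problems which, as far as we know, have remained open beyond the cases just listed: to interpret the procedure as a symmetry that maps solutions to solutions, to obtain the general Myers--Perry metric, and to add rotation in the presence of a cosmological constant.

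Below we address all three with one real step, valid in any dimension. The black hole metrics that come out are known~\cite{MP, GLPP}. What is new is the transformation, together with a theorem giving a necessary and sufficient condition for it to work.

\section{One-step form of the Newman--Janis procedure}

Take Cartesian coordinates on $\mathbb{R}^N$, with a constant metric $\eta_{ab}$ of any indefinite signature. Dot products and index positions refer to $\eta$, and $\Box=\partial\cdot\partial$. By a \emph{seed} we mean a smooth function $f$ and a smooth nowhere vanishing vector field $\ell$, defined on an open set, with
\begin{equation}
g_{ab}=\eta_{ab}+f\,\ell_a\ell_b; \qquad \ell\cdot\ell=0; \qquad (\ell\cdot\partial)\,\ell=0.
\label{E:seed}
\end{equation}
Choose a constant matrix $A_{ab}=-A_{ba}$. The whole algorithm is the replacement
\begin{equation}
\fl\qquad
x\longrightarrow x_A=x+A\,\ell(x); \qquad \ell_A(x_A)=\ell(x); \qquad f_A(x_A)\,d^Nx_A=f(x)\,d^Nx.
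\label{E:step}
\end{equation}
Thus $f$ is divided by the Jacobian $J=|\det(\partial x_A/\partial x)|$. We work on any region where $x\to x_A$ is a diffeomorphism onto its image. The new metric is $g_A=\eta+f_A\,\ell_A\otimes\ell_A$, with the \emph{same} $\eta$, so this is not a change of coordinates.

Since $\ell$ is constant along each of its rays, (\ref{E:step}) translates each ray rigidly. Hence $(f_A,\ell_A)$ is again a seed. Applying $A$ and then $A'$ has the same effect as applying $A+A'$, so the transformations form a local abelian group.

To state the result, define for $s=0,1,2,\dots$
\begin{equation}
F_s^{a_1\dots a_s}=\Box\left(f\,\ell^{a_1}\cdots\ell^{a_s}\right)
-s\,\partial^{(a_1}\partial_b\left(f\,\ell^{a_2}\cdots\ell^{a_s)}\ell^b\right).
\label{E:F}
\end{equation}
Then $F_0=0$ is the wave equation for $f$, and $F_1=0$ is Maxwell's equation for the potential $f\ell$. For any seed the Ricci tensor of $g$ is exactly
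\begin{equation}
R^a{}_b=-{\textstyle{1\over2}}\,(F_2)^a{}_b .
\label{E:Ricci}
\end{equation}
This standard identity~\cite{GG, DerG, GLPP} uses only (\ref{E:seed}), and does not depend on the signature. Following~\cite{MOW}, we call the seed a \emph{double copy} if $F_0=F_1=F_2=0$. Its \emph{optical matrix} is the bilinear form $\rho(y,e)=y^ae^b\,\partial_a\ell_b$ on vectors $y,e$ orthogonal to $\ell$.

\begin{theorem}
(a) If a seed is a double copy, then so is its transform by any $A$. In particular, $g_A$ is Ricci flat.

\noindent
(b) Conversely, suppose that $\rho\neq0$ on a dense set, and that for every $A$ the Ricci tensor of $g_{\epsilon A}$ is $O(\epsilon^3)$ as $\epsilon\to0$. Then the seed is a double copy.
\end{theorem}

\noindent
We first check what the algorithm produces, and then prove the theorem.

\section{Verifying that the algorithm gives Kerr and Myers--Perry}

In $N=D\geq4$ spacetime dimensions, write a spatial point as $r\,n$, with $n$ a unit vector. The Schwarzschild--Tangherlini seed is
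\begin{equation}
\ell_a=(1;n); \qquad f={2m\over r^{D-3}}.
\end{equation}
Let $A$ be purely spatial. After a rotation it acts as multiplication by $ia_j$ on $x_j+iy_j$, and for even $D$ it annihilates one further coordinate $z$. We drop the subscript $A$ from the new coordinates.

\begin{itemize}
\item
First, the seed is a double copy, by the argument of~\cite{MOW}. Consider any Lorentzian Ricci-flat Kerr--Schild metric that is invariant under a constant vector $K$ with $K\cdot\ell\neq0$, and normalize $K\cdot\ell=1$. The vacuum equations force $(\ell\cdot\partial)\ell\propto\ell$~\cite{OPP}, and contraction with $K$ shows that the coefficient vanishes. Both $f\ell$ and $f$ are contractions of $g-\eta$ with $K$, so they are invariant under $K$. Then (\ref{E:F}) gives $F_1^a=K_bF_2^{ab}=0$ and $F_0=K_aF_1^a=0$. Here we take $K=\partial_t$.

\item
Second, the displacement sends $r\,n$ to ${\bf x}=(r+A)\,n$. Denoting the components of $n$ by $\mu_je^{i\phi_j}$ and $\mu_0$, this is
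\begin{equation}
x_j+iy_j=(r+ia_j)\,\mu_j\,e^{i\phi_j}; \qquad z=r\mu_0.
\label{E:spheroidal}
\end{equation}
The condition $|n|=1$ becomes
\begin{equation}
\sum_j{x_j^2+y_j^2\over r^2+a_j^2}+{z^2\over r^2}=1.
\label{E:r}
\end{equation}
The left side decreases strictly with $r$, so the displacement is one-to-one on $r>0$. From $n=(r+A)^{-1}{\bf x}$ we read off
\begin{equation}
\fl\qquad
(\ell_A)_a\,dx^a=dt+\sum_j{(rx_j+a_jy_j)\,dx_j+(ry_j-a_jx_j)\,dy_j\over r^2+a_j^2}+{z\,dz\over r}.
\label{E:l}
\end{equation}

\item
Third, the spatial Jacobian matrix is $1+A(1-nn^T)/r$. The formula for the determinant of a rank-one perturbation gives
\begin{eqnarray}
J&=&r^{1-D}\det(r+A)\,\left[1-n\cdot(r+A)^{-1}An\right]
\nonumber\\
&=&r^{2-D}\det(r+A)\;n\cdot(r+A)^{-1}n\;=\;r^{3-D}\,U,
\end{eqnarray}
so that
\begin{equation}
f_A={2m\over U}; \qquad U=\det(r+A)\sum_j{\mu_j^2\over r^2+a_j^2}.
\label{E:U}
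\end{equation}
For even $D$ this sum includes $j=0$, with $a_0=0$. For odd $D$ all terms involving $z$ or $\mu_0$ are absent.
\end{itemize}
Equations (\ref{E:r}), (\ref{E:l}), and (\ref{E:U}) define the general Myers--Perry metric in Kerr--Schild form~\cite{MP, GLPP}. Its Ricci flatness follows from the theorem, with no further calculation.

For $D=4$, equation (\ref{E:spheroidal}) is the oblate spheroidal substitution, which is the first step of~\cite{RV}. The Jacobian is
\begin{equation}
J={r^2+a^2\cos^2\theta\over r^2}=\left(1+{ia\cos\theta\over r}\right)\left(1-{ia\cos\theta\over r}\right),
\label{E:J4}
\end{equation}
and dividing $2m/r$ by it is their second step. So the second step is the Jacobian of the first. The complex factors in (\ref{E:J4}) are the two non-trivial eigenvalues of a real matrix. In higher dimensions there are generically more such eigenvalues, which a single complex radius cannot encode.

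\section{Why does the algorithm work, and when?}

We shall rewrite the field equations as one linear condition on the space of positions and directions. On that space (\ref{E:step}) is a linear change of variables.

\paragraph{Regarding the field equations:}
Let $u$ be a constant vector, and put $w=u\cdot\ell$ and $\sigma=\partial\cdot(f\ell)$. Write $F_s(u)$ for the full contraction of $F_s$ with $u$. Since $\ell\cdot\partial w=0$, we have $\partial_b(f\ell^be^w)=\sigma e^w$. Therefore
\begin{equation}
\fl\qquad
\sum_{s\geq0}{F_s(u)\over s!}=\Box(fe^w)-(u\cdot\partial)\,\partial_b(f\ell^be^w)
=e^w\left(C+C^au_a+C^{ab}u_au_b\right),
\label{E:generating}
\end{equation}
where
\begin{eqnarray}
C&=&\Box f; \qquad C^a=2\,\partial^bf\,\partial_b\ell^a+f\,\Box\ell^a-\partial^a\sigma;
\nonumber\\
C^{ab}&=&f\,\partial_c\ell^a\,\partial^c\ell^b-\sigma\,\partial^{(a}\ell^{b)}.
\label{E:C}
\end{eqnarray}
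Comparing terms of equal degree in $u$,
\begin{equation}
F_s(u)=w^s\,C+s\,w^{s-1}\,C^au_a+s(s-1)\,w^{s-2}\,C^{ab}u_au_b.
\label{E:Fs}
\end{equation}
A seed is thus a double copy exactly when $C$, $C^a$, and $C^{ab}$ all vanish, and then $F_s=0$ for every $s$. These are Fronsdal's higher-spin equations~\cite{Fronsdal}. The existence of this ``multicopy'' is known~\cite{DV, DD, BS}; we shall use the whole tower at once.

\paragraph{Regarding the space of positions and directions:}
Introduce a second vector variable $p$. A test function will be a smooth function $\chi(x,p)$, defined near the graph $p=\ell(x)$, whose support meets the graph in a compact set. Define
\begin{equation}
\fl\qquad
\langle\chi\rangle=\int f(x)\,\chi(x,\ell(x))\,d^Nx; \qquad
{\cal D}=\Box_x-(p\cdot\partial_x)(\partial_p\cdot\partial_x).
\end{equation}
For $\chi=\psi(x)\,e^{u\cdot p}$, with $\psi$ of compact support, two integrations by parts turn $\langle{\cal D}\chi\rangle$ into the integral of $\psi$ times (\ref{E:generating}). Differentiating at $u=0$ yields
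\begin{equation}
\left\langle{\cal D}\left(\psi\,p^{a_1}\cdots p^{a_s}\right)\right\rangle=\int\psi\,F_s^{a_1\dots a_s}\,d^Nx.
\label{E:moments}
\end{equation}
It also yields, for any finite sum $\chi$ of such products,
\begin{equation}
\langle{\cal D}\chi\rangle=\int\left[C\chi+C^a{\partial\chi\over\partial p^a}
+C^{ab}{\partial^2\chi\over\partial p^a\partial p^b}\right]_{p=\ell(x)}d^Nx.
\label{E:weak}
\end{equation}
In fact (\ref{E:weak}) holds for every test function. Both sides involve at most three derivatives of $\chi$ on the graph, so $\chi$ may be replaced by its cubic Taylor polynomial in $p$ about $\ell(x)$, which is a finite sum of the required kind. By (\ref{E:moments}) and (\ref{E:weak}), a seed is a double copy if and only if $\langle{\cal D}\chi\rangle=0$ for all test functions.

\paragraph{Regarding the displacement:}
Let $S_A(x,p)=(x+Ap,\,p)$, and let $\langle\,\cdot\,\rangle_A$ refer to the transformed seed. Changing variables in the integral, (\ref{E:step}) says precisely that
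\begin{equation}
\langle\chi\rangle_A=\langle\chi\circ S_A\rangle.
\end{equation}
Under $S_A$ the operators $\partial_x$ and $p\cdot\partial_x$ are unchanged. The operator $\partial_p\cdot\partial_x$ acquires the extra term $A^{ab}\partial_a\partial_b$, which is zero because $A$ is antisymmetric. Hence
\begin{equation}
{\cal D}(\chi\circ S_A)=({\cal D}\chi)\circ S_A,
\label{E:commute}
\end{equation}
and so
\begin{equation}
\langle{\cal D}\chi\rangle_A=\langle{\cal D}(\chi\circ S_A)\rangle.
\label{E:transfer}
\end{equation}
For a double copy the right side always vanishes, so the transform is a double copy as well. With (\ref{E:Ricci}), this proves part (a).

Equation (\ref{E:transfer}) holds for seeds that solve no field equation at all. Taking $\chi=\psi\,p^ap^b$, and evaluating the right side by (\ref{E:weak}), gives the Ricci tensor of $g_A$ exactly in terms of the seed.

\paragraph{Regarding the converse:}
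For a symmetric tensor $T$ define
\begin{equation}
({\cal N}T)_{b\dots}=A^{ca}\,\partial_cT_{ab\dots}\,.
\end{equation}
In (\ref{E:transfer}) replace $A$ by $\epsilon A$, take $\chi=\psi\,p^ap^b$, and expand $\psi(x+\epsilon Ap)$ in $\epsilon$. Applying (\ref{E:moments}) to each term and integrating by parts, we find
\begin{equation}
F_2[f_{\epsilon A},\ell_{\epsilon A}]=F_2-\epsilon\,{\cal N}F_3+{\textstyle{1\over2}}\,\epsilon^2\,{\cal N}^2F_4+O(\epsilon^3).
\label{E:series}
\end{equation}
Under the hypothesis of part (b), all three displayed terms vanish for every $A$.

Work on the open set where $\rho\neq0$. At a given point put $y=A\ell$, and let $e$ be a constant vector orthogonal to $\ell$ at that point. Every vector $y$ orthogonal to $\ell$ arises for some $A$: choose $k$ with $k\cdot\ell=1$, and set $A^{ab}=y^ak^b-k^ay^b$. Note also that $y\cdot\partial(\ell\cdot e)=\rho(y,e)$.
\begin{itemize}
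\item
At order zero, $F_2=0$ determines $C^{ab}$ through (\ref{E:Fs}). Substitution gives
\begin{equation}
\fl\qquad
F_3^{abc}=v^{(a}\ell^b\ell^{c)}; \qquad v^a=-2C\ell^a-3C^a; \qquad
F_4(u)=-5w^4C-8w^3C^au_a.
\end{equation}

\item
At first order, only terms in which the derivative acts on $\ell\cdot e$ survive contraction with $e^be^c$. Thus
\begin{equation}
0=({\cal N}F_3)_{bc}\,e^be^c={\textstyle{2\over3}}\,(v\cdot e)\,\rho(y,e).
\end{equation}
Choose $y$ with $\rho(y,\,\cdot\,)\neq0$. A product of two linear forms in $e$ vanishes identically only if one of them does, so $v\cdot e=0$ for all $e$ orthogonal to $\ell$. Hence $v=\beta\ell$ throughout the open set, for some function $\beta$. Then
\begin{equation}
0=({\cal N}F_3)_{bc}\,e^bk^c=\beta\,\rho(y,e),
\end{equation}
so $v=0$. That is, $C^a=-{2\over3}C\ell^a$, and $F_4(u)={1\over3}Cw^4$.

\item
At second order, each derivative must act on a separate factor $\ell\cdot e$, and
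\begin{equation}
0=({\cal N}^2F_4)_{bc}\,e^be^c={\textstyle{2\over3}}\,C\,\rho(y,e)^2.
\end{equation}
So $C=0$. It follows that $C^a=0$, and then $F_2=0$ gives $C^{ab}=0$.
\end{itemize}
By continuity these conclusions hold everywhere. This proves part (b).

\paragraph{Cautionary comment:}
The algorithm acts on the pair $(f,\ell)$. A rescaling $\ell\to\kappa\ell$, $f\to f/\kappa^2$, with $\kappa$ constant along rays, preserves $g$ but generally changes $g_A$. The theorem identifies the admissible normalizations as those of the double copy. For translation-invariant vacua, $K\cdot\ell=1$ is such a normalization, as we saw in section~3. In four dimensions every vacuum Kerr--Schild metric with $\rho\neq0$ has a translation symmetry with $K\cdot\ell\neq0$ on a dense set~\cite{DKS}, so all of these metrics can serve as seeds.

\paragraph{Extension \#1 (cosmological constant):}
Set $N=D+1$, and realize (anti-)de~Sitter space, with metric $\bar g$, as the quadric $X\cdot X=1/\lambda$. Let $g=\bar g+f\,\ell\otimes\ell$ on the quadric, with $\ell$ null and affinely geodesic. Extend the Cartesian components of $\ell$ to be homogeneous of degree $1$ in $X$, and extend $f$ with degree $-2$. Null geodesics of the quadric are straight lines, so this is a seed, and it satisfies $X\cdot\ell=0$. With $\zeta^2=\lambda\,X\cdot X$, its metric is the cone
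\begin{equation}
\eta+f\,\ell\otimes\ell={d\zeta^2\over\lambda}+\zeta^2\,g .
\end{equation}
This cone is Ricci flat exactly when $R_{ab}(g)=(D-1)\lambda\,g_{ab}$.

The step (\ref{E:step}) preserves both homogeneities, and $X_A\cdot\ell=X\cdot\ell+\ell\cdot A\ell=0$. So it maps cones to cones wherever $\lambda\,X_A\cdot X_A>0$. By the theorem, it maps any metric whose cone is a double copy to an Einstein metric with the same $\lambda$.

To exhibit such cones, take any antisymmetric matrix $B$ and any constant $c$, and set
\begin{eqnarray}
X&=&(r+B)\,p; \qquad p\cdot p=0; \qquad \ell=p; \qquad f={c\,r\over|\Delta|};
\nonumber\\
\Delta&=&\det(r+B)\;\,p\cdot(r+B)^{-1}p.
\label{E:family}
\end{eqnarray}
We work locally, where $r$, $\det(r+B)$, and $\Delta$ are non-zero, so that $(r,p)$ are coordinates. This is a seed with the required homogeneities and with $X\cdot\ell=0$.

Let $d\nu=\delta(p\cdot p/2)\,d^Np$. Substituting $p=(r+B)^{-1}X$, and using the derivative $\partial_r(p\cdot p/2)=-p\cdot(r+B)^{-1}p$ at fixed $X$, one finds $d^NX=|\Delta|\,dr\,d\nu$. Therefore
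\begin{equation}
\langle\chi\rangle=c\int r\,dr\,d\nu\;(\chi\circ S_B)(rp,p).
\label{E:cone}
\end{equation}
In particular, the algorithm acts on this family as $B\to B+A$, with $c$ fixed.

Every member of the family is a double copy. To see this, take $\chi$ supported near one point of the graph, and put $\tilde\chi=\chi\circ S_B$ and $W_a(r,p)=(\partial_a\tilde\chi)(rp,p)$, where $\partial_a$ differentiates the first argument. On the points $(rp,p)$ the operator $p\cdot\partial_x$ equals $\partial_r$. Using (\ref{E:commute}), and integrating by parts first in $r$ and then in $p$,
\begin{eqnarray}
\langle{\cal D}\chi\rangle&=&c\int dr\,d\nu\;\left[r\,\Box_x\tilde\chi+\partial_p\cdot\partial_x\tilde\chi\right](rp,p)
=c\int dr\,d\nu\;{\partial W^a\over\partial p^a}
\nonumber\\
&=&-c\int d^Np\;\delta'(p\cdot p/2)\int dr\;p\cdot W=0.
\end{eqnarray}
The last equality holds because $p\cdot W=\partial_r[\tilde\chi(rp,p)]$.

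Now split $X=({\bf x},Y)$, with ${\bf x}$ in Euclidean $\mathbb{R}^{D-1}$ and $Y$ in the orthogonal 2-plane. Let $B_0$ be an antisymmetric matrix acting only on that plane, where it obeys $B_0^2=1/\lambda$. The static time of the background is defined by $\partial_tY=-\lambda B_0Y$. Take $B=B_0+A$, with $A$ as in section~3 and $1+\lambda a_j^2>0$, and take $r>0$.

Write $p_j$ for the components of $p$ in the eigenspaces of $A$. The remaining component has squared norm $-\sum|p_j|^2$, so
\begin{equation}
\lambda\,X\cdot X=\sum_j\mu_j^2; \qquad \mu_j^2\equiv(1+\lambda a_j^2)\,|p_j|^2.
\end{equation}
On the quadric we therefore have $\sum\mu_j^2=1$, and
\begin{equation}
\fl\qquad
x_j^2+y_j^2={(r^2+a_j^2)\,\mu_j^2\over1+\lambda a_j^2}; \qquad
p\cdot(r+B)^{-1}p=-{r\over\lambda r^2-1}\sum_j{\mu_j^2\over r^2+a_j^2}.
\label{E:dS1}
\end{equation}
Since $\det(r+B)=(r^2-1/\lambda)\det(r+A)$, this gives $\Delta=-rU/\lambda$, with $U$ as in (\ref{E:U}).

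Finally, $\ell$ is $\partial_r$ at fixed $p$. Along it the $\mu_j$ are constant, the azimuth $\varphi_j$ of $x_j+iy_j=(r+ia_j)p_j$ changes at the rate $-a_j/(r^2+a_j^2)$, and $\partial_rY=(r-B_0)Y/(r^2-1/\lambda)$. Choosing $c=2m/|\lambda|$, we obtain
\begin{equation}
f={2m\over U}; \qquad
\ell=-{\partial_t\over1-\lambda r^2}+\partial_r-\sum_j{a_j\over r^2+a_j^2}\,\partial_{\varphi_j}.
\label{E:dS2}
\end{equation}
Equations (\ref{E:dS1}) and (\ref{E:dS2}) are the spheroidal coordinates, prefactor, and null vector of Gibbons, L\"u, Page, and Pope~\cite{GLPP}. At $A=0$ they describe Schwarzschild--(anti-)de~Sitter. So the single step (\ref{E:step}) takes the static black hole to the general rotating one.

It is known that metrics of Kerr--(anti-)de~Sitter type can be labelled by one Killing vector of the background, here $B$~\cite{DMV, MPN}. Related determinant formulae appear in~\cite{fluid}, and a Ricci-flat extension to $D+1$ dimensions appears in~\cite{Ballik}. What (\ref{E:cone}) adds is that the whole family (\ref{E:family}), at fixed $c$, is a single Newman--Janis orbit. It is generated from the invariant weight $r\,dr\,d\nu$ on the light cone $X=rp$.

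\paragraph{Extension \#2 (other displacements):}
One might try replacing $Ap$ by an arbitrary smooth function $\xi(p)$. For $S(x,p)=(x+\xi(p),p)$, the chain rule gives
\begin{equation}
{\cal D}(\chi\circ S)-({\cal D}\chi)\circ S
=-\left[{\partial\xi^b\over\partial p_a}\,(p\cdot\partial_x)\,\partial_a\partial_b\chi\right]\circ S.
\end{equation}
This vanishes for all $\chi$ exactly when $\xi$ obeys Killing's equation in $p$, that is, when $\xi=\xi_0+Ap$. Ordinary translations and the shifts (\ref{E:step}) thus exhaust the direction-dependent displacements that commute with ${\cal D}$.

\paragraph{Extension \#3 (other prefactors):}
Keep the Kerr congruence, and multiply the Kerr prefactor $f$ by a function $h$, which may be complex. By (\ref{E:C}) the new $C^{ab}$ is $-f\,(\ell\cdot\partial h)\,\partial^{(a}\ell^{b)}$. By (\ref{E:Fs}), Ricci flatness requires $C^{ab}e_ae_b=0$ for all $e$ orthogonal to $\ell$. The expansion $\partial\cdot\ell=2r/(r^2+a^2\cos^2\theta)$ is non-zero, so we need $\partial_rh=0$. The radial dependence supplied by the Jacobian is therefore forced, in agreement with~\cite{OPP}.

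This corrects two side remarks in~\cite{RV}. The prefactors $2m/(r\pm ia\cos\theta)$ have $h=1\mp ia\cos\theta/r$, and the complex-mass prefactor has $h\propto\Re(m)+\Im(m)\,a\cos\theta/r$. For $a\neq0$, and $\Im(m)\neq0$ in the latter case, these metrics are not Ricci flat. In the known Kerr--Schild presentations of Kerr--NUT, the NUT term multiplies a second null vector~\cite{Kim, CL}.

\paragraph{Extension \#4 (electric charge):}
In four dimensions (\ref{E:step}) sends any radial prefactor $f(r)$ to $r^2f(r)/(r^2+a^2\cos^2\theta)$, which is the G\"urses--G\"ursey prescription~\cite{GG, BG}. For the Reissner--Nordstr\"om prefactor and potential,
\begin{equation}
\fl\qquad
{2m\over r}-{q^2\over r^2}\longrightarrow{2mr-q^2\over r^2+a^2\cos^2\theta}; \qquad
{q\over r}\,\ell\longrightarrow{q\,r\over r^2+a^2\cos^2\theta}\,\ell_A .
\end{equation}
This is the Kerr--Newman solution, and every term has been treated by the same rule. The theorem accounts for the Maxwell equation here. It does not cover the Einstein equation with its quadratic electromagnetic source, for which we rely on the known result~\cite{KN}.

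\section{Discussion}

The two substitutions of~\cite{RV} have become one real displacement of null rays, and on Kerr--Schild double copies this displacement is an algorithm in the strict sense. It has no complexification ambiguity, it composes by addition, and it provably maps solutions to solutions. It does so in every dimension, for all rotation parameters, and for either sign of the cosmological constant. The converse shows that the double-copy hypothesis cannot be weakened for seeds with non-zero optical matrix.

The underlying reason is the commutation relation (\ref{E:commute}), which needs only the antisymmetry of $A$. The symmetry is hard to see from the metric alone because its generator ${\cal N}$ lowers spin by one: as (\ref{E:series}) shows, each further order in the rotation draws on the next member of the higher-spin tower.

The result is local, and it is confined to Kerr--Schild seeds. We have not proved a corresponding theorem for Einstein--Maxwell fields, or for metrics with several Kerr--Schild vectors. In four dimensions Kim's construction~\cite{Kim} does treat the charged and NUT-charged black holes. Whether (\ref{E:commute}) extends to those settings in general dimension remains open.

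\end{document}
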